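# A short proof that CM elliptic curves lift canonically to the big Witt vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurney proved that the moduli stack of elliptic curves with complex multiplication by $O_K$, and the universal curve over it, carry compatible Λ-structures. We give a short proof, for every imaginary quadratic field and every ind-affine base. It uses no $p$-divisible groups, Lubin–Tate theory, class field theory, complex uniformization, or descent along the ghost map.

## 1. Introduction

### The theorem

Let $O=\mathbf Z[\omega]$ be the ring of integers of an imaginary quadratic field. Ideals of $O$ are assumed nonzero. A *sheaf* is an étale sheaf on affine $O$-schemes. It is *ind-affine* if it is a filtered colimit of affine schemes. A *CM curve* over a sheaf $B$ is an elliptic curve $X\to B$ with an action of $O$ that induces the structural action on the Lie algebra.

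Let $W^*$ be Borger's big Witt vector monad for $O$. Write $\mu$ for its multiplication and $g_{\mathfrak a}:S\to W^*S$ for its ghost components, indexed by the ideals of $O$. The unit is $g_1$. A *Λ-sheaf* is a sheaf $B$ with an action $\mu_B:W^*B\to B$. The monoid of ideals acts on such a $B$ by $\psi^{\mathfrak a}=\mu_Bg_{\mathfrak a}$, and on $W^*S$ one has $\psi^{\mathfrak a}g_{\mathfrak b}=g_{\mathfrak{ab}}$.

A *Λ-curve* over a Λ-sheaf $B$ is a CM curve $X\to B$ with a Λ-structure for which the projection and the $O$-module operations are Λ-morphisms. If $B=W^*S$, put $X_{\mathfrak a}=g_{\mathfrak a}^*X$. We call $X$ *canonical* if, for every $\mathfrak a$, the kernel of $\psi^{\mathfrak a}:X_1\to X_{\mathfrak a}$ is the $\mathfrak a$-torsion $X_1[\mathfrak a]$. This agrees with Gurney's definition (see §5).

**Theorem** (Gurney [G1, Introduction and §4.1]). *Let $S$ be ind-affine.*

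*(a) The functor $X\mapsto X_1$ is an equivalence from the groupoid of canonical Λ-curves over $W^*S$ to the groupoid of CM curves over $S$. It commutes with base change in $S$. Write $E\mapsto\widetilde E$ for its inverse.*

*(b) Every $x\in E(S)$ extends to a unique section $[x]$ of $\widetilde E$ that is a Λ-morphism. The map $x\mapsto[x]$ is $O$-linear.*

*(c) There is a unique isomorphism of Λ-curves $\mu^*\widetilde E\cong\widetilde{\widetilde E}$ over $W^*W^*S$ that restricts along $g_1$ to the identity of $\widetilde E$. It carries $\mu^*[x]$ to $[[x]]$.*

Thus $E\mapsto\widetilde E$ is a Λ-structure on the moduli stack $\mathscr M_{\rm CM}$ in the sense of [G1]. Likewise $(E,x)\mapsto(\widetilde E,[x])$ is a Λ-structure on the universal curve $\mathscr E$, and $\mathscr E\to\mathscr M_{\rm CM}$ is a Λ-morphism.

### Previous work

To my knowledge, [G1] contains the only proof. The later paper [G2] treats Frobenius lifts on CM curves over number fields. Borger and Gurney [BG1, BG2] prove $p$-typical analogues for ordinary families over $p$-adic bases. Kudla, Rapoport and Yang [KRY, Prop. 5.1] had proved that $\mathscr M_{\rm CM}$ is étale over $O$, using the Serre–Tate theorem.

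We keep the basic construction of [G1] and [BG1]: put Frobenius lifts on a flat moduli scheme with level structure, pull back its universal curve to $W^*S$, and descend.

### What is new

The theorem is Gurney's. The contribution here is to replace each of the three substantial parts of its proof by a short direct argument.

1. **The moduli scheme.** In [G1], deformations are controlled by the Serre–Tate theorem and by Lubin–Tate modules, which are classified using Faltings' duality. Formal GAGA and complex uniformization then show that all CM curves are locally isogenous, and the moduli scheme is identified in terms of a ray class field. We construct the Frobenius lifts first and deduce étaleness from them. They are automorphisms, so the scheme is unramified. It is locally cut out by one equation in a regular surface, so it is flat (§3).

2. **Uniqueness of the lift.** In [G1] this uses descent of étale schemes along the ghost map and a description of how the ghost components intersect. We observe that the Λ-structure of a lift itself extends a level structure. Two lifts then give two maps to an unramified scheme. These agree on geometric points, so they are equal (§5).

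3. **Recognizing Λ-morphisms.** In [G1] this uses the affineness of relative coghost maps of jet spaces. We apply the same properness principle directly to an infinitesimal neighbourhood of the zero section (§4).

No result of [G1] is assumed. The background results we use, listed next, do not concern complex multiplication.

## 2. Background

**Witt vectors.** We have $W^*=\operatorname{colim}_{\mathfrak n}W^*_{\mathfrak n}$, where $W_{\mathfrak n}^*\operatorname{Spec}R=\operatorname{Spec}W_{\mathfrak n}(R)$.

* **(W1)** The functor $W^*_{\mathfrak n}$ has a right adjoint $W_{\mathfrak n*}$, which preserves affine schemes [B2, 10.3]. Hence $W^*$ preserves colimits, and limits and colimits of Λ-sheaves are computed on underlying sheaves. As for any monad, a map from $S$ to a Λ-sheaf $B$ extends along $g_1$ to a unique Λ-morphism $W^*S\to B$.
* **(W2)** For affine $S$, the maps $g_{\mathfrak a}:S\to W^*_{\mathfrak n}S$ with $\mathfrak a\mid\mathfrak n$ are jointly surjective on geometric points [B1, §§5, 8].
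* **(W3)** On affine schemes, $W^*_{\mathfrak n}$ preserves étale covers and fibre products along étale maps [B1, 6.9, 9.2, 9.4].
* **(W4)** On separated flat $O$-schemes locally of finite type, a Λ-structure is the same as an action $\psi$ of the monoid of ideals such that, for each prime $\mathfrak p$, the map $\psi^{\mathfrak p}$ reduces modulo $\mathfrak p$ to the $N\mathfrak p$-power Frobenius. The Λ-morphisms between such schemes are the equivariant maps.

Fact (W4) is standard (cf. [B3]) and is also background in [G1]. The appendix proves it in the form stated.

**Elliptic curves.**

* **(E1)** A homomorphism of elliptic curves is, Zariski locally on the base, either zero or an isogeny [KM, 2.4.2]. So two homomorphisms that agree on a geometric fibre agree over a neighbourhood of it.
* **(E2)** For an odd prime $\ell$, elliptic curves over $\mathbf Z[1/\ell]$-schemes with a basis $(P,Q)$ of the $\ell$-torsion have no nontrivial automorphisms. They are classified by a smooth affine curve $M$ over $\mathbf Z[1/\ell]$ [KM, 2.7.2, 4.7.2].
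* **(E3)** The endomorphisms of the universal curve over $M$ are classified by a separated scheme $H\to M$, locally of finite type [FGA, §4c; KM, 2.5.1]. By (E1), $H\to M$ is unramified.
* **(E4)** Let $E$ be an elliptic curve over a local ring with residue field $k$, and let $I$ be a proper ideal killed by the maximal ideal. The obstruction to lifting an endomorphism $e$ of $E$ modulo $I$ lies in $H^1(E_k,e^*T_{E_k})\otimes_kI$. It is compatible with passing to quotients of $I$ [SGA1, III.5]. (A lift as a morphism of schemes can be translated to fix the origin.) Since $T_{E_k}$ is trivial, this $H^1$ is one-dimensional.

## 3. The moduli scheme

We first recall Serre's tensor construction [Se]. Let $E$ be a CM curve over a scheme and $L$ a fractional ideal. The functor
$$E\otimes L:\ T\mapsto E(T)\otimes_OL$$
is a direct summand of a power of $E$, with Lie algebra $\operatorname{Lie}E\otimes_OL$. It is therefore a CM curve. The map
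$$i_{\mathfrak a}:E\to E\otimes\mathfrak a^{-1},\qquad x\mapsto x\otimes1,$$
is an isogeny with kernel $E[\mathfrak a]$.

Its degree is multiplicative in $\mathfrak a$, because $E[\mathfrak a]\otimes\mathfrak b^{-1}\cong E[\mathfrak a]$. The degree is $N\mathfrak a$ when $\mathfrak a$ is principal. Some power of every ideal is principal, so $\deg i_{\mathfrak a}=N\mathfrak a$ in general.

**Lemma 1.** *Let $\mathfrak p$ be a prime of norm $q$, and let $E$ be a CM curve over an $O/\mathfrak p$-scheme. There is an isomorphism of CM curves $E^{(q)}\cong E\otimes\mathfrak p^{-1}$ that identifies the relative $q$-power Frobenius with $i_{\mathfrak p}$.*

*Proof.* Let $p$ be the characteristic. A homomorphism $f$ of elliptic curves with $\operatorname{Lie}f=0$ factors through the relative $p$-power Frobenius $F$. Indeed, $f$ pulls invariant differentials back to zero. In formal coordinates at the origin this gives $f'(z)=0$, so $z^p$ divides $f(z)$, and $f$ kills $\ker F$.

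As $\mathfrak p$ kills $\operatorname{Lie}E$ and $1\in\mathfrak p\mathfrak p^{-1}$, we have $\operatorname{Lie}i_{\mathfrak p}=0$. Hence $i_{\mathfrak p}=jF$, with $j$ an $O$-linear homomorphism.

Suppose $q=p^2$. Then $\omega$ acts as $\omega^p$ on $\operatorname{Lie}E^{(p)}$, and as $\omega$ on $\operatorname{Lie}(E\otimes\mathfrak p^{-1})$. Since $\omega^p-\omega$ is a unit of $O/\mathfrak p$, we get $\operatorname{Lie}j=0$. So $j$ also factors through Frobenius.

In either case $i_{\mathfrak p}$ factors $O$-linearly through the $q$-power Frobenius. Both have degree $q$, so the remaining factor is an isomorphism. ∎

Let $\ell$ be an odd prime that is inert in $O$. There are infinitely many such primes. A *level structure* on a CM curve $E$ over an $O[1/\ell]$-scheme is a nowhere zero section $P$ of $E[\ell]$. Since $O/\ell$ is a field, $(P,\omega P)$ is a basis of $E[\ell]$. By (E2), the pair $(E,P)$ has no nontrivial automorphisms.

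For any CM curve $E$ over a scheme $S$, the scheme $E[\ell]\smallsetminus0$ over $S[1/\ell]$ is a finite étale cover. So, given two such primes, $E$ has a level structure for one or the other, étale locally on $S$.

Let $Y$ be the functor of isomorphism classes of pairs $(E,P)$. Let $C\to Y$ be the functor of triples $(E,P,x)$, with $x$ a section of $E$.

**Proposition 2.** *The functor $Y$ is a separated étale $O$-scheme. It has a Λ-structure, and $X=C$ is a Λ-curve over $Y$ satisfying*
$$\ker\bigl(X\to\psi^{\mathfrak a*}X\bigr)=X[\mathfrak a]\quad\text{for all }\mathfrak a.\tag{$*$}$$

*Proof.* **Representability.** The scheme $H$ classifies quadruples $(E,P,Q,e)$. Impose two conditions: $e$ satisfies the minimal polynomial of $\omega$, and $Q=eP$. The first is open by (E1), and the second is open because $E[\ell]$ is étale.

On the resulting open subscheme, $\omega\mapsto e$ defines an action of $O$. The induced action on the Lie algebra gives the unique $O$-scheme structure for which $E$ is a CM curve. This $O$-scheme represents $Y$, and $C$ is its universal curve.

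**Frobenius lifts.** For an ideal $\mathfrak a$ exactly divisible by $\ell^k$, put
$$\psi^{\mathfrak a}(E,P,x)=\bigl(E\otimes\mathfrak a^{-1},\ P\otimes\ell^{-k},\ x\otimes1\bigr).$$
The middle entry is a level structure because $\ell^{-k}$ generates $\mathfrak a^{-1}/\ell\mathfrak a^{-1}$. This formula defines actions of the monoid of ideals on $C$ and $Y$. They respect the projection and the module operations, and they satisfy $(*)$.

For $\mathfrak p\ne(\ell)$, Lemma 1 shows that modulo $\mathfrak p$ the map $\psi^{\mathfrak p}$ is
$$(E,P,x)\mapsto(E^{(q)},P^{(q)},x^{(q)}).$$
This is the $q$-power Frobenius. For $\mathfrak p=(\ell)$ the fibre is empty and there is nothing to check.

**Unramifiedness.** Let $y$ be a closed point of $Y$. It lies over a prime $\mathfrak p\ne(\ell)$. The map $\psi^{\mathfrak p}$ is an automorphism of $Y$, because $-\otimes\mathfrak p^{-1}$ is an equivalence and $i_{\mathfrak p}$ is an isomorphism on $\ell$-torsion. So Frobenius is an automorphism of the fibre of $Y$ over $\mathfrak p$. Its differential is zero, so the fibre has $\Omega^1=0$. Thus $Y$ is unramified over $O$ at $y$.

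**Flatness.** Let $(A,\mathfrak m)$ be the strict henselization of $M$ at the image of $y$. It is a regular local ring of dimension $2$. Since $Y\to M$ is unramified, the strict henselization of $Y$ at $y$ is a quotient $A/J$.

By (E4), the obstruction to lifting the endomorphism $\omega$ from $A/J$ to $A/\mathfrak mJ$ is a single element of $J/\mathfrak mJ$. Represent it by $f\in J$, and put $J'=\mathfrak mJ+(f)$. Then $\omega$ lifts to $A/J'$. The lift is an $A/J'$-point of $H$ centred at $y$, so it lies in the open subscheme $Y$. It therefore gives an $A$-algebra map $A/J\to A/J'$, and hence $J=J'$.

By Nakayama's lemma $J=(f)$, and so $\dim A/J\ge1$. But $Y$ is unramified over $O$ at $y$, so $A/J$ is also a quotient of the discrete valuation ring $O_{\mathfrak p}^{\rm sh}$. It must therefore equal $O_{\mathfrak p}^{\rm sh}$.

Thus $Y$ is étale over $O$ at every closed point. The étale locus is open and $Y$ is Jacobson, so $Y$ is étale. Now apply (W4) to the flat schemes $Y$, $C$ and $C\times_YC$. ∎

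## 4. Rigidity

**Lemma 3.** *Let $\phi:X\to X'$ be a homomorphism between the curves underlying two Λ-curves over $B$. If $\phi$ commutes with every $\psi^{\mathfrak a}$ on geometric points, then $\phi$ is a Λ-morphism.*

*Proof.* We must show that
$$d=\phi\circ\mu_X-\mu_{X'}\circ W^*\phi:\ W^*X\to X'$$
is zero. The difference makes sense because both terms lie over the same map to $B$.

By (W1), it suffices to restrict $d$ to $W^*_{\mathfrak n}(X_T)$, for each $\mathfrak n$ and each affine $T\to B$. There we regard $d$ as a map to the elliptic curve $X'\times_BW_{\mathfrak n}^*T$ over the affine scheme $W^*_{\mathfrak n}T$.

Cover $X_T$ by finitely many affine opens $U$. We have $dg_{\mathfrak a}=\phi\psi^{\mathfrak a}-\psi^{\mathfrak a}\phi$. So by (W2), $d$ vanishes at all geometric points of each $W^*_{\mathfrak n}U$. The ideal of the zero section, which is of finite type, therefore pulls back to a nilpotent ideal on each $W^*_{\mathfrak n}U$. Hence $d$ factors through an infinitesimal neighbourhood $Z$ of the zero section.

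The scheme $Z$ is affine, and so is $W_{\mathfrak n*}Z$. Since $\Gamma(X_T,\mathcal O)=\Gamma(T,\mathcal O)$, the adjoint map $X_T\to W_{\mathfrak n*}Z$ factors through $T$. Thus $d$ factors through $W^*_{\mathfrak n}T$, and is determined by $d\circ W_{\mathfrak n}^*(0)$. This last map is zero because the zero sections are Λ-morphisms. ∎

## 5. Proof of the theorem

### Two observations

Let $X$ be a canonical Λ-curve over $W^*S$, and put $E=X_1$.

First, there is a unique identification $X_{\mathfrak a}=E\otimes\mathfrak a^{-1}$ under which $\psi^{\mathfrak a}:X_1\to X_{\mathfrak a}$ becomes $i_{\mathfrak a}$. Since $i_{\mathfrak b}$ is faithfully flat and $\psi^{\mathfrak a}\psi^{\mathfrak b}=\psi^{\mathfrak{ab}}$, the map $\psi^{\mathfrak a}:X_{\mathfrak b}\to X_{\mathfrak{ab}}$ is then induced by $\mathfrak b^{-1}\subset(\mathfrak{ab})^{-1}$. We obtain a $\psi$-equivariant isomorphism
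$$\coprod_{\mathfrak a}X_{\mathfrak a}\cong\coprod_{\mathfrak a}E\otimes\mathfrak a^{-1}\tag{1}$$
that is the identity on $E$. The existence of such an isomorphism is Gurney's definition of "canonical", and it clearly implies ours.

Second, by (W1), a point $x\in E(S)$ extends to a unique Λ-morphism $[x]:W^*S\to X$. The same uniqueness shows that $[x]$ is a section and that $x\mapsto[x]$ is $O$-linear. This gives (b) once (a) is known. Moreover
$$[x]\circ g_{\mathfrak a}=\psi^{\mathfrak a}(x)=i_{\mathfrak a}(x).\tag{2}$$

### Full faithfulness

Let $X$ and $X'$ be canonical, with a given identification $X_1=X_1'=E$. We must extend it to a unique Λ-isomorphism.

Call an isomorphism of CM curves $X\to X'$ *normalized* if, under (1), it is the identity on every ghost component. A Λ-isomorphism extending $\mathrm{id}_E$ is normalized, because each $i_{\mathfrak a}$ is faithfully flat. Conversely, a normalized isomorphism commutes with the $\psi^{\mathfrak a}$ on geometric points, by (1) and (W2). It is then a Λ-isomorphism by Lemma 3. So we need exactly one normalized isomorphism.

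For affine $T\to S$, there is at most one normalized isomorphism over $W^*_{\mathfrak n}T$, by (W2) and (E1). Locally constructed ones therefore glue, by (W3) and passage to filtered colimits. We may thus fix $\mathfrak n$, take $S$ affine, and work étale locally on $S$. In particular, we may assume that $E$ has a level structure $P$ for a prime $\ell$ *not dividing* $\mathfrak n$.

The sections $[P]$ of $X$ and $[P]'$ of $X'$ are killed by $\ell$. By (2), both restrict to $i_{\mathfrak a}(P)$ on the ghost component $\mathfrak a$. For $\mathfrak a\mid\mathfrak n$ this is nowhere zero, since $\mathfrak a$ is prime to $\ell$. By (W2), $\ell$ is invertible on $W^*_{\mathfrak n}S$ and both sections are level structures there. They define maps
$$c,c':W^*_{\mathfrak n}S\to Y.$$

Both $cg_{\mathfrak a}$ and $c'g_{\mathfrak a}$ classify $(E\otimes\mathfrak a^{-1},i_{\mathfrak a}(P))$. So $c$ and $c'$ agree on all geometric points. Their equalizer is an open subscheme, because $Y$ is unramified over $O$. Hence $c=c'$, which means that
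$$(X,[P])\cong(X',[P]')\quad\text{over }W^*_{\mathfrak n}S.$$
On each ghost component this isomorphism is an automorphism of $(E\otimes\mathfrak a^{-1},i_{\mathfrak a}(P))$, and so is the identity. It is therefore normalized.

### Essential surjectivity

Property $(*)$ is preserved by pullback along Λ-morphisms. Over $W^*S$ it implies that the curve is canonical, by restriction along $g_1$. We show that every CM curve $E/S$ is $X_1$ for a Λ-curve $X$ satisfying $(*)$.

Suppose first that $S$ is affine and $E$ has a level structure. Extend the classifying map $S\to Y$ to a Λ-morphism $W^*S\to Y$. By Proposition 2, the pullback of $C$ is the required curve.

For general affine $S$, this gives a lift over $W^*S'$ for some affine étale cover $S'\to S$. By full faithfulness, its two pullbacks to $W^*(S'\times_SS')$ are isomorphic by a unique Λ-isomorphism extending the identity of $E$. Uniqueness also gives the cocycle condition. By (W3), this is a descent datum for the epimorphism $W^*S'\to W^*S$. The lift therefore descends as a Λ-sheaf of $O$-modules, by (W1). Being a CM curve and satisfying $(*)$ are étale-local properties, and the identifications with $E$ glue.

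Finally, let $S=\operatorname{colim}S_i$ be ind-affine. By full faithfulness, the lifts over the $W^*S_i$ form a system with cartesian transition maps. Its colimit is the required curve over $W^*S=\operatorname{colim}W^*S_i$.

The functor $X\mapsto X_1$ visibly commutes with base change. This proves (a), and hence (b).

### Iterated lifts

The curve $\widetilde E$ satisfies $(*)$ by construction, and $\mu$ is a Λ-morphism. So $\mu^*\widetilde E$ satisfies $(*)$ and is canonical. Its first ghost component is $\widetilde E$, since $\mu g_1=\mathrm{id}$.

Part (a), applied to the ind-affine sheaf $W^*S$, now gives the unique isomorphism in (c). The sections $\mu^*[x]$ and $[[x]]$ correspond under it, because both are Λ-morphisms extending $[x]$. ∎

**Remark.** The lift is unique up to unique isomorphism. The auxiliary assertion in [G1, §4.1] that a given curve has at most one canonical Λ-structure must be read in this sense. For example, when $S=\operatorname{Spec}\mathbf C$, replacing one $\psi^{\mathfrak p}$ by $-\psi^{\mathfrak p}$ gives a different, but isomorphic, canonical structure on the same curve.

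## Appendix: proof of (W4)

We use the following basic properties from [B1, §§1, 2, 5, 6].

* The ghost map $W_{\mathfrak n}(R)\to\prod_{\mathfrak a\mid\mathfrak n}R$ is injective if $R$ is flat, and bijective if $\mathfrak nR=R$.
* The functor $W_{\mathfrak n}$ preserves products and filtered colimits, and $W_{\mathfrak{mn}}=W_{\mathfrak m}W_{\mathfrak n}$ for coprime $\mathfrak m,\mathfrak n$.
* A Frobenius lift $\varphi$ at $\mathfrak p$ on a flat $O$-algebra $R$ gives a map $R\to W_{\mathfrak p^k}(R)$ with ghost components $1,\varphi,\dots,\varphi^k$.

Let $Z$ be as in (W4). For flat affine $U$, a map $W^*_{\mathfrak n}U\to Z$ is determined by its ghost components, because $Z$ is separated and the ghost map is injective. This proves that a Λ-structure is determined by $\psi$, and that equivariant maps are Λ-morphisms. A Λ-structure gives Frobenius lifts because $g_{\mathfrak p}\equiv g_1\circ\mathrm{Frob}$ modulo $\mathfrak p$.

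Conversely, given $\psi$, we construct $W^*_{\mathfrak n}Z\to Z$ with ghost components $\psi^{\mathfrak a}$. By uniqueness, it suffices to do this near each closed point $z$. Let $z$ lie over $\mathfrak p$, put $R=\mathcal O_{Z,z}$, and write $\mathfrak n=\mathfrak p^k\mathfrak m$ with $\mathfrak p\nmid\mathfrak m$. Then
$$W_{\mathfrak n}(R)=\prod_{\mathfrak b\mid\mathfrak m}W_{\mathfrak p^k}(R).$$
The map $\psi^{\mathfrak p}$ fixes $z$, so it induces a Frobenius lift on $R$. On the factor indexed by $\mathfrak b$, take the composite
$$\operatorname{Spec}W_{\mathfrak p^k}(R)\to\operatorname{Spec}R\to Z\xrightarrow{\ \psi^{\mathfrak b}\ }Z.$$
This has the required ghost components. Since $Z$ is locally of finite presentation, it spreads out to $W^*_{\mathfrak n}U$, with the required ghost components, for some affine neighbourhood $U$ of $z$.

These maps glue to $\mu_Z:W^*Z\to Z$, with $\mu_Zg_1=\mathrm{id}$. Associativity can be checked on the ghost components of $W^*_{\mathfrak m}W^*_{\mathfrak n}U$, where it reads $\psi^{\mathfrak a}\psi^{\mathfrak b}=\psi^{\mathfrak{ab}}$. ∎

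## References

* **[B1]** J. Borger, *The basic geometry of Witt vectors, I: The affine case*, Algebra & Number Theory 5 (2011). arXiv:0801.1691.
* **[B2]** J. Borger, *The basic geometry of Witt vectors, II: Spaces*, Math. Ann. 351 (2011). arXiv:1006.0092.
* **[B3]** J. Borger, *Λ-rings and the field with one element*. arXiv:0906.3146.
* **[BG1]** J. Borger and L. Gurney, *Canonical lifts of families of elliptic curves*. arXiv:1608.05912.
* **[BG2]** J. Borger and L. Gurney, *Canonical lifts and δ-structures*. arXiv:1905.10495.
* **[FGA]** A. Grothendieck, *Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert*, Séminaire Bourbaki, exposé 221.
* **[G1]** L. Gurney, *Elliptic curves with complex multiplication and Λ-structures*, PhD thesis, Australian National University, 2015. arXiv:1710.08674.
* **[G2]** L. Gurney, *Frobenius lifts and elliptic curves with complex multiplication*. arXiv:1910.14358.
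* **[KM]** N. Katz and B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Princeton University Press, 1985.
* **[KRY]** S. Kudla, M. Rapoport and T. Yang, *A peculiar modular form of weight one*. arXiv:math/9808143.
* **[Se]** J.-P. Serre, *Complex multiplication*, in *Algebraic Number Theory* (J. Cassels and A. Fröhlich, eds.), Academic Press, 1967.
* **[SGA1]** A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Mathematics 224, Springer, 1971.
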